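\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\m}{\langle m\rangle}

\begin{document}

\title{Quandle invariants and the homotopy types of $2$-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The knot quandle classifies classical knots up to symmetry, but it does not even determine the homotopy type of a $2$-knot complement. We show that, when the equivariant intersection form of the exterior vanishes, the missing information can be read from a colored diagram. This covers all fibered, twist-spun and spun knots and their connected sums. For such $2$-knots, the knot quandle and its fundamental class, a sum over the triple points, determine the homotopy type of the complement. Two exteriors are homotopy equivalent relative to the boundary if and only if the colored diagrams are related by Roseman moves, births, deaths and tube moves. For Farrell--Jones groups of cohomological dimension at most $4$, the same moves classify the $2$-knots up to $s$-concordance.
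\end{abstract}

\maketitle

\section{Introduction}

A \emph{$2$-knot} is an oriented $2$-sphere $K$ smoothly embedded in $\R^4\subset S^4=\R^4\cup\{\infty\}$. We write $X(K)$ for its exterior, $\pi$ for the fundamental group of $X(K)$, and $m\in\pi$ for a meridian. The orientations identify $\partial X(K)$ with $S^2\times S^1$, uniquely up to isotopy. Two $2$-knots $K$ and $K'$ have the \emph{same homotopy type} if there is a homotopy equivalence $X(K')\to X(K)$ which is the identity on $S^2\times S^1$. In that case their complements are homotopy equivalent.

An oriented surface-link $F$ is described by a \emph{diagram}, that is, a generic projection to $\R^3$ with co-oriented sheets and crossing information. Diagrams of isotopic surface-links are related by Roseman moves \cite{Ros}. The \emph{knot quandle} $Q(F)$ consists of the homotopy classes of paths in the exterior from its boundary to $\infty$. Its associated group is the group of $F$, and the colorings of a diagram by a quandle $Q$ are the homomorphisms $Q(F)\to Q$ \cite{Joy,Mat,FR}. For a $2$-knot we have
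\[
Q(K)=\m\backslash\pi,\qquad x*y=x\,\iota(y),\qquad\text{where }\ \iota(\m g)=g^{-1}mg .
\]

Kawamura, Oshiro and Tanaka \cite{KOT} detected moves which cannot be avoided between two diagrams of one knot. Their tools were colorings and sums of weights over triple points, with some of the axioms dropped. We ask how much these tools see of the knot itself when all the axioms are kept.

\subsection{Problem}
The following is known.
\begin{itemize}
\item The knot quandle determines a classical knot up to reversed mirror image \cite{Joy,Mat}. The fundamental rack and its canonical class remove this ambiguity \cite{FRS}.
\item Inequivalent surface-knots can have the same knot quandle \cite{Tan}. For $2$-knots, the quandle does not determine the $k$-invariant of the complement \cite{Jab}; see also \cite{PS}.
\item The homotopy type of a quasi-aspherical $2$-knot complement is determined by $\pi$, the module $\pi_2$ and the $k$-invariant \cite{Lom}.
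\item There are surgery classifications for particular kinds of groups, notably those of dimension $2$ and Poincar\'e duality groups of dimension $4$ \cite{Hil,HKT,KL}.
\end{itemize}

A colored diagram carries two invariants beyond the quandle. Put $Q=Q(K)$, and let $(D,C)$ be a $Q$-colored diagram of any oriented surface-link. Color the regions of $\R^3\setminus D$ by elements of $\pi$ as follows. The unbounded region has color $1$. On crossing a sheet of color $x$ along its co-orientation, the color is multiplied on the right by $\iota(x)$. A triple point then has a sign and a \emph{label} $(g;x,y,z)$. Here $g$ is the color of the adjacent region out of which all three co-orientations point, and $x,y,z$ are the colors of the bottom, middle and top sheets bounding that region.

\begin{defi}
Let $C_n(Q;\pi)$ be the free abelian group on $\pi\times Q^n$, modulo the \emph{degenerate} tuples, those with $x_i=x_{i+1}$ for some $i$. Put
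\begin{multline*}
\partial(g;x_1,\dots,x_n)=\sum_{i=1}^n(-1)^i\bigl[(g;x_1,\dots,\widehat{x_i},\dots,x_n)\\
-(g\,\iota(x_i);x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_n)\bigr].
\end{multline*}
The signed sum of the labels of all triple points is a $3$-cycle $\zeta(D,C)$. For a diagram $D$ of $K$ and the coloring $\mathrm{id}\colon Q(K)\to Q$, its homology class $[K]\in H_3(Q;\pi)$ is the \emph{fundamental class} of $K$.
\end{defi}

This is the fundamental class with region colors. The weight sums of quandle $3$-cocycles and of their generalizations \cite{CJKLS,CEGS} are evaluations on it. Conversely, the weight sums of $\mathbb Q/\Z$-valued cocycles of this complex determine it.

\begin{defi}
Two $Q$-colored diagrams are \emph{cobordant} if they are related by the following moves and their inverses.
\begin{itemize}
\item A Roseman move, with the coloring carried along.
\item A \emph{birth} of a small sphere of any color. The inverse is a \emph{death}.
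\item A \emph{tube move}: two discs of the same color which face the same region, with co-orientations both into it or both out of it, are joined by a tube through that region.
\end{itemize}
\end{defi}

The cobordism class is the geometric counterpart of the canonical class of \cite{FRS} and of Nosaka's quandle homotopy invariant \cite{Nos}; see also \cite{CKS}.

\begin{problem}\label{prob:main}
Is the homotopy type of a $2$-knot determined by its knot quandle together with these invariants?
\end{problem}

\subsection{Results}
Let $X$ be a compact connected oriented smooth $4$-manifold. We call $X$ \emph{isotropic} if the $\Z[\pi_1X]$-valued intersection form $\lambda$ on $\pi_2(X)$ is zero, and we call $K$ isotropic if $X(K)$ is. This holds whenever the first $L^2$-Betti number of $\pi$ vanishes. In particular, it holds for all fibered knots, twist-spun knots, spun knots and ribbon knots of $1$-fusion, and for all connected sums of these (Proposition~\ref{prop:L2}).

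We answer Problem~\ref{prob:main} affirmatively for isotropic $2$-knots. In the statements below, $K'$ is an arbitrary $2$-knot, and $D,D'$ are diagrams of $K,K'$.

\begin{theorem}\label{thm:pair}
Let $K$ be isotropic. Then $K$ and $K'$ have the same homotopy type if and only if there is an isomorphism $\varphi\colon Q(K')\to Q(K)$ such that $(D,\mathrm{id})$ and $(D',\varphi)$ are cobordant.
\end{theorem}

For the complement, the triple points alone suffice.

\begin{theorem}\label{thm:compl}
Let $K$ be isotropic. If an isomorphism $Q(K')\to Q(K)$ carries $[K']$ to $[K]$, then $S^4\setminus K$ and $S^4\setminus K'$ are homotopy equivalent.
\end{theorem}

Thus the quandle and its cocycle weights determine all higher homotopy modules and $k$-invariants of the complement.

\begin{corollary}\label{cor:count}
Let $K$ be isotropic. The $2$-knots with the same quandle and fundamental class as $K$ have at most $|H_3(\pi)\otimes\Z/2|$ homotopy types. If $H_3(\pi)\otimes\Z/2=0$ and $H_4(\pi)=0$, then every $2$-knot with the same quandle as $K$ has the homotopy type of $K$.
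\end{corollary}

Two $2$-knots are \emph{$s$-concordant} if they cobound a locally flat concordance in $S^4\times[0,1]$ whose exterior is an $s$-cobordism relative to the boundary. If $\pi$ is good in the sense of \cite{FQ}, this implies that they are topologically isotopic.

\begin{theorem}\label{thm:scon}
Let $K$ be isotropic. Suppose that $\pi$ has cohomological dimension at most $4$ and satisfies the Farrell--Jones conjectures in $K$- and $L$-theory. Then $K$ and $K'$ are $s$-concordant if and only if $(D,\mathrm{id})$ and $(D',\varphi)$ are cobordant for some isomorphism $\varphi\colon Q(K')\to Q(K)$.
\end{theorem}

This applies, for instance, to any connected sum of twist-spun knots with aspherical closed fibers. The group of such a knot is virtually the product of a $3$-manifold group with $\Z$, so it satisfies the Farrell--Jones conjectures \cite{LuFJ}.

The proofs convert the information in a diagram into a bordism class, and then, by Kreck's theorem \cite{Kre}, into a stable diffeomorphism. In general a stable diffeomorphism does not determine the homotopy type \cite{KS}. In Section~\ref{sec:cancel} we show that it does for isotropic manifolds, with no condition on the fundamental group.

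\begin{theorem}\label{thm:cancel}
Let $X$ and $X'$ be compact connected oriented smooth $4$-manifolds, possibly closed, with $X$ isotropic. Let $N=\#_k\,S^2\times S^2$, and let $h\colon X'\#N\to X\#N$ be an orientation-preserving diffeomorphism. Then there is a homotopy equivalence $X'\to X$ which agrees with $h$ on the boundary.
\end{theorem}

The use of transvections for cancellation follows Hambleton and Kreck \cite{HK}. That a vanishing form simplifies the obstruction to cancellation was observed in modified surgery \cite{Kre,CrS}. The stable information carried by the class of a $4$-manifold in $H_4(\pi)$ was studied in \cite{KPT}. For classical links, Nosaka \cite{Nos2} related quandle homotopy invariants to group homology.

We do not know whether isotropy can be dropped, and we make no claim about smooth isotopy. The following problems remain.

\begin{problem}
Do Theorems~\ref{thm:pair} and~\ref{thm:compl} hold for all $2$-knots? The first case to consider is that of the knot groups with infinitely many ends in \cite{GM}. (See Remark~\ref{rem:stable}.)
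\end{problem}

\begin{problem}
Which invariants must be added to Theorem~\ref{thm:scon} when $\pi$ has torsion, and can they be read from a diagram?
\end{problem}

\section{Cancellation for isotropic $4$-manifolds}\label{sec:cancel}

In this section we give examples of isotropic $2$-knots and prove Theorem~\ref{thm:cancel}. Let
\[
M(K)=X(K)\cup_{S^2\times S^1}(B^3\times S^1)
\]
be the result of surgery on $K$. It has the homology of $S^1\times S^3$ and fundamental group $\pi$.

\subsection{Isotropic $2$-knots}

\begin{proposition}\label{prop:L2}
If $b_1^{(2)}(\pi)=0$, then $K$ is isotropic. We have $b_1^{(2)}(\pi)=0$ in each of the following cases.
\begin{enumerate}
\item The commutator subgroup of $\pi$ is finitely generated.
\item $\pi$ has an infinite amenable normal subgroup.
\item $\pi$ is a classical knot group or a one-relator group.
\item $K$ is a connected sum of $2$-knots whose groups have $b_1^{(2)}=0$.
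\end{enumerate}
\end{proposition}

\begin{proof}
Put $M=M(K)$. Since $\pi$ is infinite and $\chi(M)=0$, Poincar\'e duality gives $b_2^{(2)}(M)=2b_1^{(2)}(\pi)=0$. So a finitely supported $2$-cocycle on the universal cover is an $\ell^2$-limit of coboundaries, and it vanishes on every finite $2$-cycle. Hence all intersection numbers in the universal cover vanish, and $X(K)\subset M$ is isotropic.

Cases (1) and (2) are in \cite[Theorem~7.2]{Lu}. Case (3) is in \cite[Theorem~4.1]{Lu} and \cite{DL}. In case (4), $\pi$ is an amalgam over the infinite group $\m$, and the Mayer--Vietoris sequence applies.
\end{proof}

\subsection{The radical}
Let $X$ be a compact connected oriented $4$-manifold and put $\Lambda=\Z[\pi_1X]$. For a closed simply connected $4$-manifold $N$ there is an orthogonal splitting
\[
\pi_2(X\#N)=\pi_2(X)\oplus L,\qquad L=\Lambda\otimes H_2(N),
\]
and the form on $L$ is nonsingular. The collapse map $p\colon X\#N\to X$ induces the projection onto $\pi_2(X)$. We use $L'$ and $p'$ for a second manifold $X'$.

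\begin{lemma}\label{lem:rad}
Let $X$ be isotropic and let $h\colon X'\#N\to X\#N$ be an orientation-preserving diffeomorphism. Then $X'$ is isotropic, $h_*\pi_2(X')=\pi_2(X)$, and $h_*L'$ is the graph of a homomorphism $L\to\pi_2(X)$.
\end{lemma}

\begin{proof}
Identify the fundamental groups by $h$. The radical of the form of $X\#N$ is $\pi_2(X)$. The radical of the form of $X'\#N$ is the radical $R'$ of $\pi_2(X')$. So $h$ induces an isomorphism
\[
(\pi_2(X')/R')\oplus L'\longrightarrow L .
\]
Thus $L'\to L$ is a split injection between free $\Lambda$-modules of the same finite rank. By Kaplansky's theorem \cite{Kap}, a square matrix over an integral group ring with a one-sided inverse is invertible. Hence $L'\to L$ is an isomorphism and $R'=\pi_2(X')$. All three assertions follow.
\end{proof}

We also use the following consequence of duality.

\begin{lemma}\label{lem:dual}
Let $f\colon Y'\to Y$ be a degree one map of compact connected oriented $4$-manifolds which is a homeomorphism on the boundary and an isomorphism on $\pi_1$. Then $f$ induces isomorphisms on $H_j(\,\cdot\,;\Z[\pi_1Y])$ for $j\ne2$.
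\end{lemma}

\begin{proof}
This is clear for $j\le1$. The map $f^*$ is an isomorphism on $H^0$ and $H^1$ of the manifolds and of their boundaries. By the five lemma it is an isomorphism on $H^0$ and $H^1$ of the pairs. Poincar\'e--Lefschetz duality gives the cases $j=3,4$.
\end{proof}

\begin{proposition}\label{prop:abs}
In the situation of Lemma~\ref{lem:rad}, suppose that $\partial X\neq\emptyset$. Then $X'$ and $X$ are homotopy equivalent.
\end{proposition}

\begin{proof}
Form the connected sum with $X'$ inside a collar of $\partial X'$. Pushing $X'$ off this collar gives a map $i\colon X'\to X'\#N$ with $p'i\simeq\mathrm{id}$ and $i_*\pi_2(X')=\pi_2(X')$. By Lemma~\ref{lem:dual}, the maps $p$, $p'$, and therefore $i$, induce isomorphisms on the homology of universal covers outside degree $2$. By Lemma~\ref{lem:rad}, the composite $phi$ also induces an isomorphism in degree $2$. It is an isomorphism on $\pi_1$, so it is a homotopy equivalence.
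\end{proof}

\subsection{Proof of Theorem~\ref{thm:cancel}}
We need the following case of the realization theorem of Cappell and Shaneson \cite[Theorem~1.5]{CS}. Let $P$ be a compact connected oriented smooth $4$-manifold. Suppose that $v\in\pi_2(P)$ is represented by an immersed sphere with trivial normal bundle and with Wall self-intersection $\mu(v)=0$. Let $e_1,e_2$ be the standard classes of $S^2\times S^2$. Then $P\#(S^2\times S^2)$ has a self-diffeomorphism which is the identity on the boundary and on $\pi_1$, and which acts on $\pi_2$ by
\[
e_1\mapsto e_1,\qquad e_2\mapsto e_2+v,\qquad y\mapsto y-\lambda(y,v)e_1\quad(y\in\pi_2(P)).
\]

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
Represent any $v\in\pi_2(X)$ by an immersed sphere with normal Euler number $n$. Then $0=\lambda(v,v)=\mu(v)+\overline{\mu(v)}+n$. So $n$ is even, and we can make it zero by adding local double points. The map $\Lambda/\langle g-g^{-1}\rangle\to\Lambda$ given by $a\mapsto a+\bar a$ is injective, and hence $\mu(v)=0$.

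Apply the realization theorem to each summand $S^2\times S^2$ of $N$, with its two standard classes in either order. Since $v$ lies in the radical, the resulting diffeomorphism adds $v$ to one standard basis element of $L$. It fixes the other basis elements and $\pi_2(X)$. Composing such maps, we realize
\[
(x,l)\longmapsto(x+\psi(l),l)
\]
for every homomorphism $\psi\colon L\to\pi_2(X)$. By Lemma~\ref{lem:rad}, we may therefore alter $h$, keeping it fixed on the boundary, so that $h_*L'=L$.

The punctured copy $N_0$ of $N$ in $X'\#N$ has the homotopy type of a wedge of $2$-spheres. Their classes lie in $L'$, so they are killed by $ph$. Thus $ph$ is homotopic, relative to the boundary, to a map which is constant on $N_0$. This map has the form $fp'$ for some $f\colon X'\to X$. The map $f$ has degree one, agrees with $h$ on the boundary and is an isomorphism on $\pi_1$. It is an isomorphism on $\pi_2$ by Lemma~\ref{lem:rad}. By Lemma~\ref{lem:dual} it is a homotopy equivalence.
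\end{proof}

\section{Cobordism of colored diagrams}\label{sec:cob}

In this section we prove Theorem~\ref{thm:pair}. From now on $Q=Q(K)$.

\subsection{Characteristic maps}
Let $B$ be a CW complex of type $K(\pi,1)$, with base point $*$ on a subcomplex $S\cong S^1$ representing $m$. Put
\[
T=B\cup_S D^2 .
\]
Since $m$ normally generates $\pi$, $H_1(\pi)=\Z$ and $H_2(\pi)=0$, the space $T$ is $2$-connected. We also have $H_j(T)=H_j(B,S)=H_j(\pi)$ for $j\ge3$.

Let $V$ be an oriented proper submanifold of codimension two in $S^4$ or in $S^4\times[0,1]$, disjoint from $\infty$ or from $\infty\times[0,1]$. Its quandle $Q(V)$ is defined by paths as before. A based map $f$ from the ambient manifold to $T$ is \emph{characteristic} for $V$ if it sends the exterior to $B$, sends each meridian circle to $S$ with degree one, and sends the normal discs to $D^2$ by coning. Such a map defines the coloring $\gamma\mapsto\m[f\gamma]$, which is a homomorphism $Q(V)\to Q$.

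\begin{lemma}\label{lem:char}
Every homomorphism $C\colon Q(V)\to Q$ is defined by a characteristic map, which is unique up to based homotopy.
\end{lemma}

\begin{proof}
Let $E$ be the exterior. On associated groups, $C$ induces $\rho\colon\pi_1E\to\pi$ with $C(\gamma g)=C(\gamma)\rho(g)$. For each component of $V$, let $\partial_j$ be the boundary of its tube. Choose a path $\gamma_j$ from $\partial_j$ to the base point, and write $C(\gamma_j)=\m g_j$.

The loops in $\partial_j$, transported along $\gamma_j$, fix $\gamma_j\in Q(V)$. So $g_j\rho(\cdot)g_j^{-1}$ maps $\pi_1\partial_j$ into $\m\cong\Z$, and it takes the meridian to $m$. Realize this homomorphism by a map $\partial_j\to S$, and send $\gamma_j$ to a loop representing $g_j$. Since $B$ is aspherical, these maps extend to a map $E\to B$ inducing $\rho$.

The only choice was that of $g_j$ in its coset, and it can be changed by rotating the map $\partial_j\to S$. Uniqueness therefore follows from the asphericity of $S$ and $B$.
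\end{proof}

In particular, a colored diagram has a class $\xi(D,C)\in\pi_4(T)$. This class is additive under split union. It changes sign when $D$ is reflected in a plane of $\R^3$, with co-orientations and colors carried along. The chain $\zeta(D,C)$ has the same two properties.

\begin{lemma}\label{lem:PT}
For colored diagrams $(D_0,C_0)$ and $(D_1,C_1)$, the following are equivalent.
\begin{enumerate}
\item They are cobordant.
\item The two surface-links cobound an oriented $3$-manifold $V\subset\R^4\times[0,1]$ which has a coloring $Q(V)\to Q$ extending $C_0$ and $C_1$.
\item $\xi(D_0,C_0)=\xi(D_1,C_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make the projection $V\to[0,1]$ a Morse function. Between critical levels the cross-section moves by an isotopy, so its diagram changes by Roseman moves. After an isotopy, the critical points of index $0,1,2,3$ appear as births, tube moves, inverse tube moves and deaths. Conversely, a sequence of moves traces out such a $V$. By van Kampen's theorem, the trace of a birth adds a free generator to the quandle, and the trace of a tube move identifies the generators of the two discs. So the colorings of $V$ are exactly the compatible sequences of colorings. This proves that (1) and (2) are equivalent.

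Lemma~\ref{lem:char} shows that (2) implies (3). For the converse, make a based homotopy $S^4\times[0,1]\to T$ transverse to the center of $D^2$, and let $V$ be the preimage of the center. After a radial deformation the homotopy is a characteristic map for $V$, and it defines the required coloring.
\end{proof}

\subsection{Stable diffeomorphisms}
We use the following two cases of Kreck's theorem \cite[Theorem~2]{Kre}. For the second, recall that $\Omega_4^{SO}(B)\cong\Z\oplus H_4(B)$; see also \cite{KPT}.

\begin{theorem}[Kreck]\label{thm:kreck}
Let $M,M'$ be closed connected oriented smooth $4$-manifolds with equal Euler characteristics. Let $c\colon M\to B$ and $c'\colon M'\to B$ induce isomorphisms on $\pi_1$.
\begin{enumerate}
\item Suppose that $M$ and $M'$ carry spin structures and represent the same element of $\Omega_4^{\rm Spin}(B)$. Then, for some $N=\#_k\,S^2\times S^2$, there is a diffeomorphism $M'\#N\to M\#N$ preserving the orientations, the spin structures and the maps to $B$ up to homotopy.
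\item Suppose that the signatures agree and that $c_*[M]=c'_*[M']$. Then, for some $N=\mathbb{CP}^2\#(\#_k\,S^2\times S^2)$, there is a diffeomorphism $M'\#N\to M\#N$ preserving the orientations and the maps to $B$ up to homotopy.
\end{enumerate}
\end{theorem}

Let $\varphi\colon Q(K')\to Q$ be an isomorphism. It induces an isomorphism of knot groups which takes a meridian to a conjugate of $m$. Write $M=M(K)$ and $M'=M(K')$. Let $c\colon M\to B$ and $c'\colon M'\to B$ induce the identity of $\pi$ and this isomorphism, respectively.

Any diffeomorphism $h$ given by Theorem~\ref{thm:kreck} takes the core circle $0\times S^1$ of $M'$ to a circle homotopic to the core circle of $M$. Homotopic circles in a $4$-manifold are isotopic. So we may assume that $h$ preserves $B^3\times S^1$ and acts on it by a loop in $SO(3)$. It then restricts to a diffeomorphism
\begin{equation}\label{eq:ext}
h\colon X(K')\#N\longrightarrow X(K)\#N .
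\end{equation}

\subsection{Proof of Theorem~\ref{thm:pair}}

\begin{proof}
Suppose first that $K$ and $K'$ have the same homotopy type, by a homotopy equivalence $X(K')\to X(K)$ which we may take to fix $\infty$. It induces an isomorphism $\varphi$ of knot quandles. Extend it by the identity of $S^2\times D^2$ to a map $F\colon S^4\to S^4$ of degree one. If $f$ is a characteristic map for $(D,\mathrm{id})$, then $fF$ is one for $(D',\varphi)$. Since $F$ is homotopic to the identity, the two classes in $\pi_4(T)$ agree. By Lemma~\ref{lem:PT} the colored diagrams are cobordant.

Conversely, suppose that $(D,\mathrm{id})$ and $(D',\varphi)$ are cobordant. Take $V$ as in Lemma~\ref{lem:PT}(2), with exterior $E\subset S^4\times[0,1]$ and a characteristic map $f$. The restriction of $f$ to the boundary of the tube has degree one on the fibers. After a homotopy, it identifies this boundary with $V\times S^1$ in such a way that $f$ is the projection to $S$.

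Give $E$ the spin structure of $S^4\times[0,1]$. On $V\times S^1$ it is the product of a spin structure on $V$ with the bounding spin structure on $S^1$. Cap off the two boundary spheres of $V$ with balls. The resulting closed spin $3$-manifold bounds a compact spin $4$-manifold $U$, because $\Omega_3^{\rm Spin}=0$. Now
\[
W=E\cup_{V\times S^1}(U\times S^1)
\]
is a spin bordism between $M$ and $M'$. The map $f|_E$ extends over $W$ by the projection $U\times S^1\to S$. Hence $(M,c)$ and $(M',c')$ are equal in $\Omega_4^{\rm Spin}(B)$. In both manifolds, the spin structure on $B^3\times S^1$ is the one which bounds on the factor $S^1$.

Theorem~\ref{thm:kreck}(1) gives a diffeomorphism $h$ as in \eqref{eq:ext}, with $N=\#_k\,S^2\times S^2$. The nontrivial loop in $SO(3)$ interchanges the two spin structures of $B^3\times S^1$, whereas $h$ preserves the spin structure. So the loop is trivial, and we may take $h$ to be the identity on $S^2\times S^1$. Theorem~\ref{thm:cancel} now shows that $K$ and $K'$ have the same homotopy type.
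\end{proof}

\section{Triple points and the complement}\label{sec:triple}

In this section we prove Theorem~\ref{thm:compl} and Corollary~\ref{cor:count}. Let
\[
\alpha(D,C)\in H_4(T)=H_4(\pi)
\]
be the Hurewicz image of $\xi(D,C)$. We show that it depends only on the homology class of $\zeta(D,C)$.

\subsection{Balanced diagrams}
Call a colored diagram \emph{balanced} if, for every label, degenerate or not, it has equally many positive and negative triple points with that label.

\begin{lemma}\label{lem:bal}
If $\zeta(D,C)$ is a boundary, then $(D,C)$ is cobordant to a balanced diagram.
\end{lemma}

\begin{proof}
Let $w=(g;x_1,x_2,x_3,x_4)$. The four hyperplanes $t_i=1/2$ meet the boundary of the cube $[0,1]^4$ in four spheres. Give these spheres heights increasing with $i$, co-orient them by increasing $t_i$, and color them by $x_1,\dots,x_4$ near the corner $0$. Placing $\infty$ at this corner gives a colored diagram in $\R^3$.

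Surround this diagram by nested spheres, colored and co-oriented according to a word for $g$ in the elements $\iota(x)^{\pm1}$. The resulting diagram $D_w$ has eight triple points, one in each face of the cube, and its chain is $\pm\partial w$. It represents a trivial link, so it is cobordant to the empty diagram. By adding split copies of diagrams $D_w$ and of their reflections, we may assume that $\zeta(D,C)=0$ in $C_3(Q;\pi)$.

It remains to remove the triple points with degenerate labels. Such a triple point is an endpoint of a double edge on which the two sheets have the same color. These sheets are the bottom and middle ones, or the middle and top ones. Close to the triple point, join them by a tube through the region out of which both co-orientations point.

In a movie transverse to the edge, the tube appears as a saddle which turns the crossing into a kink, followed by the inverse saddle. By an isotopy, we insert the removal and the recreation of the kink between the two saddles. This cuts the edge and produces two branch points. One of them is joined to the triple point by an edge whose two sheets both lie under, or both lie over, the third sheet. The Roseman move which passes this branch point through the third sheet removes the triple point. No other triple point is affected.
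\end{proof}

\subsection{A local formula}

\begin{lemma}\label{lem:local}
If $(D,C)$ is balanced, then $\alpha(D,C)=0$.
\end{lemma}

\begin{proof}
We build a characteristic map from standard pieces. By a \emph{local picture} $P$ we mean one of the following, together with the colors of its sheets and regions:
\begin{itemize}
\item a point in a region;
\item an interval transverse to a sheet;
\item a disc transverse to a double curve;
\item a ball about a triple point or a branch point.
\end{itemize}
We regard a local picture as an abstract object, which may be placed in $\R^3$ with either orientation. Put $J=[-3,3]$. Fix a lift of each picture to $P\times J$, compatible with the lifts of the pictures in its boundary. For example, keep the sheets at height $0$ and let the lower sheets dip near the double curves.

For each $P$ we choose a characteristic map $f_P\colon P\times J\to T$, by induction on $\dim P$. We require the following.
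\begin{itemize}
\item $f_P$ sends $P\times\partial J$ to $*$.
\item The upward segment over a region represents the color of that region.
\item The upward segment from the tube of a sheet represents the coset which colors that sheet.
\item On $\partial P\times J$, the map $f_P$ is given by the maps already chosen.
\end{itemize}
For the point of color $1$ we take the constant map.

These maps exist because $B$ and $S$ are aspherical and $\pi_1S\to\pi_1B$ is injective. For an interval, the only obstruction vanishes by the rule for region colors.

For a disc, the exterior of the two lifted arcs is a handlebody of genus two. It has two compressing discs, one vertically above the upper arc and one vertically below the lower arc. The two ends of the upper arc have the same color. At the two ends of the lower arc, the downward segments represent the cosets $xg^{-1}$ and $(x*y)(g\,\iota(y))^{-1}$, which are equal. So we can map the boundaries of the two tubes to $S$ in such a way that both compressing curves become null-homotopic. The map then extends over the handlebody.

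For a ball, the lift is a trivial system of discs bounded by an unlink in $\partial(P\times J)$. The longitudes of the unlink are null-homotopic in its exterior. Their images are therefore null-homotopic in $B$, and so in $S$. Thus the map extends over the boundaries of the tubes with values in $S$. It then extends over the exterior of the discs, since the inclusion of the boundary of this exterior is an isomorphism on $\pi_1$.

By cellular approximation in $B$, we may choose $f_P$ with image in the $3$-skeleton $T^{(3)}$ whenever $\dim P\le2$. For a ball $P$ with a fixed orientation, $f_P$ then defines an element
\[
\kappa(P)\in H_4(T,T^{(3)}).
\]

Now decompose $\R^3$ into balls about the triple points and branch points, tubes about the rest of the double curves, collars about the rest of the sheets, and the rest of the regions. The co-orientations trivialize the tubes and collars. So each piece is the product of a local picture $P$ with a stratum. On each piece times $J$, use the projection to $P\times J$ followed by $f_P$. Outside $\R^3\times J$, use the constant map.

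The result is a characteristic map for $(D,C)$, and it takes values in $T^{(3)}$ except over the balls. Hence the image of $\alpha(D,C)$ under the injection $H_4(T)\to H_4(T,T^{(3)})$ is
\begin{equation}\label{eq:sum}
\sum\pm\,\kappa(P).
\end{equation}
The sum is over all triple points and branch points, and the sign records the orientation with which $P$ is placed in $\R^3$.

Two triple points with the same label and opposite signs are mirror images of one local picture. Since the diagram is balanced, the triple points contribute zero to \eqref{eq:sum}.

Orient each double edge by the co-orientations of its lower and upper sheets, and label it by its transverse local picture. Each edge which is not a circle has one initial and one terminal end. Mirror image triple points carry ends with the same labels and opposite directions. It follows that, for each label, as many edges begin at branch points as end at branch points.

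The local picture of a branch point is determined by the label of its edge, because a crossing can be closed up to an oriented figure-eight curve on a sphere in only one way. The initial and terminal cases are mirror images. So the branch points also contribute zero to \eqref{eq:sum}.
\end{proof}

\begin{proposition}\label{prop:alpha}
If $\zeta(D_0,C_0)$ and $\zeta(D_1,C_1)$ are homologous, then $\alpha(D_0,C_0)=\alpha(D_1,C_1)$.
\end{proposition}

\begin{proof}
Apply Lemmas~\ref{lem:bal}, \ref{lem:PT} and~\ref{lem:local} to the split union of $D_0$ and the reflection of $D_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compl}}

\begin{proof}
Let $\varphi$ be the given isomorphism. Then $\zeta(D',\varphi)$ represents $\varphi_*[K']=[K]$. By Proposition~\ref{prop:alpha}, we have $\alpha(D',\varphi)=\alpha(D,\mathrm{id})$.

The class $\alpha(D,\mathrm{id})$ is the image of $[X(K),\partial X(K)]$ in $H_4(B,S)=H_4(B)$. This image is $c_*[M]$, since $c$ may be taken to map $B^3\times S^1$ into $S$. In the same way, $\alpha(D',\varphi)=c'_*[M']$. Both $M$ and $M'$ have signature and Euler characteristic zero. So Theorem~\ref{thm:kreck}(2) gives a diffeomorphism as in \eqref{eq:ext}. By Proposition~\ref{prop:abs}, $X(K)$ and $X(K')$ are homotopy equivalent.
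\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Since $T$ is $2$-connected, Whitehead's sequence \cite{Whi} reads
\[
H_3(\pi)\otimes\Z/2\longrightarrow\pi_4(T)\longrightarrow H_4(\pi)\longrightarrow0 .
\]
Suppose that $\varphi_*[K']=[K]$. By the preceding proof and Lemma~\ref{lem:rad}, the knot $K'$ is isotropic. Moreover, $\xi(D',\varphi)$ lies in a fixed coset of the image of $H_3(\pi)\otimes\Z/2$. Two such knots with the same class $\xi$ have the same homotopy type, by Lemma~\ref{lem:PT} and Theorem~\ref{thm:pair}. This proves the first assertion. Under the hypotheses of the second, $\pi_4(T)=0$, and the same two results apply to any isomorphism $\varphi$.
\end{proof}

\begin{remark}\label{rem:stable}
Isotropy was not used in constructing the diffeomorphism \eqref{eq:ext}. Thus, for arbitrary $2$-knots, cobordant colored diagrams give exteriors which are stably diffeomorphic relative to the boundary. Equal fundamental classes give complements which become homotopy equivalent after taking a wedge with finitely many $2$-spheres.
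\end{remark}

\section{Classification up to $s$-concordance}\label{sec:scon}

In this section we prove Theorem~\ref{thm:scon}. The idea of correcting a homotopy equivalence by pinch maps comes from \cite{CH,KT}; compare \cite{KL}. There it is used to change the normal invariant. Here it is used to change the surgery obstruction of a normal bordism.

\subsection{Structure invariants}
Let $\bL$ be the $4$-periodic quadratic $L$-theory spectrum of $\Z$. Its homotopy groups are $\Z,0,\Z/2,0$ in degrees $0,1,2,3$ modulo $4$. For a finite connected complex $Y$ with fundamental group $G$, Ranicki \cite{Ran} gives a natural exact sequence
\[
H_5(Y;\bL)\to L_5(\Z G)\to\bS_5(Y)\to H_4(Y;\bL)\to L_4(\Z G).
\]
A homotopy equivalence $f\colon Y'\to Y$ of compact oriented $4$-manifolds which is a homeomorphism on the boundary has a structure invariant $s(f)\in\bS_5(Y)$. It has the following properties \cite[\S18]{Ran}. They are algebraic, and one may reduce them to high dimensions by taking products with $\mathbb{CP}^2$.
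\begin{itemize}
\item[(S1)] The image of $s(f)$ in $H_4(Y;\bL)$ is that of the normal invariant of $f$.
\item[(S2)] If $f_0$ and $f_1$ are joined by a normal bordism relative to the boundary with surgery obstruction $\theta$, then $s(f_1)-s(f_0)$ is the image of $\pm\theta$.
\item[(S3)] If $Y$ is a codimension zero submanifold of $Z$ and $f$ is extended by the identity, then $s(f)$ is carried to the structure invariant of the extension.
\end{itemize}

For a torsion-free group $G$, the Farrell--Jones conjectures imply that $\mathrm{Wh}(G)=0$ and that the assembly map $H_*(BG;\bL)\to L_*(\Z G)$ is an isomorphism \cite{LuFJ}. They hold for free groups.

\begin{lemma}\label{lem:pinch}
Let $K$ be as in Theorem~\ref{thm:scon} and put $X=X(K)$. Every element of $\bS_5(X)$ is the structure invariant of a self-homotopy equivalence of $X$ which is the identity on $\partial X$ and on $\pi$.
\end{lemma}

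\begin{proof}
Let $Y$ have the homotopy type of a finite $3$-complex. Suppose that its group $G$ has cohomological dimension at most $4$ and satisfies the Farrell--Jones conjectures. Then $\bS_5(Y)\cong H_5(BG,Y;\bL)$, naturally in $Y$.

The pair $(BG,Y)$ is $2$-connected and has no homology above degree $4$. So the only term of total degree $5$ in the Atiyah--Hirzebruch spectral sequence is $H_3(BG,Y;\Z/2)$. The relative Hurewicz theorem identifies this term with $\pi_2(Y)\otimes_{\Z G}\Z/2$. We obtain a natural surjection
\[
e_Y\colon\pi_2(Y)\longrightarrow\pi_2(Y)\otimes_{\Z G}\Z/2\longrightarrow\bS_5(Y).
\]

Represent $x\in\pi_2(X)$ by a generically immersed sphere, and let $U$ be a regular neighborhood of it. Then $U$ has the homotopy type of a wedge of circles and one $2$-sphere. So $\bS_5(U)$ has order at most two and is generated by $e_U(x)$. Consider the pinch map
\[
g_x\colon U\longrightarrow U\vee S^4\xrightarrow{\ \mathrm{id}\vee(x\circ\eta\circ\Sigma\eta)\ }U ,
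\]
where $\eta$ is the Hopf map. It is a homotopy equivalence, and it is the identity on $\partial U$ and on $\pi_1U$.

By \cite[Theorem~5.1]{CH} and \cite[Theorem~18]{KT}, the component of its normal invariant in $H_2(U;\Z/2)$ is $(1+\langle w_2,x\rangle)\,x$. Since $U\subset S^4$ is spin, this component is $x\ne0$. As $U$ is homotopically $2$-dimensional, the normal invariant remains nonzero in $H_4(U;\bL)$. By (S1) we have $s(g_x)\neq0$, and so $s(g_x)=e_U(x)$.

Extend $g_x$ over $X$ by the identity. By (S3) and naturality, the extension has structure invariant $e_X(x)$. Since $e_X$ is onto, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scon}}

\begin{proof}
Two $s$-concordant $2$-knots have the same homotopy type, so one implication follows from Theorem~\ref{thm:pair}.

For the other, put $X=X(K)$ and $X'=X(K')$. Theorem~\ref{thm:pair} gives a homotopy equivalence $f\colon X'\to X$ which is the identity on the boundary. By Lemma~\ref{lem:pinch}, there is a self-homotopy equivalence $g$ of $X$ with $s(g)=s(f)$.

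Since $H_2(X;\Z/2)=0$, we have $[X/\partial X,G/TOP]\cong\Z$, and this group is detected by the signature. So $f$ and $g$ have the same normal invariant, and they are joined by a topological normal bordism relative to the boundary. By (S2), its surgery obstruction lies in the image of $H_5(X;\bL)$.

As $X$ is homotopically $3$-dimensional, $H_5(X;\bL)$ is the group of normal invariants of $X\times[0,1]$ relative to its whole boundary. We can therefore change the normal bordism so that its obstruction vanishes. Surgery in dimension five and the vanishing of $\mathrm{Wh}(\pi)$ then give an $s$-cobordism from $X'$ to $X$ relative to the boundary.

Attach $S^2\times D^2\times[0,1]$ to this $s$-cobordism. The result is a simply connected homology cobordism from $S^4$ to $S^4$, and so it is homeomorphic to $S^4\times[0,1]$. Orientation-preserving homeomorphisms of $S^4$ are isotopic to the identity \cite{FQ}, so we may take this homeomorphism to be the identity at both ends. The image of $S^2\times0\times[0,1]$ is an $s$-concordance between $K'$ and $K$.
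\end{proof}

\end{document}
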